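\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathcal{H}^n}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Rf}{\mathsf{R}}
\DeclareMathOperator{\restrict}{\llcorner}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Alexandrov's theorem with bubbling]{Finite total curvature and Alexandrov's theorem with bubbling for general curvature functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be an elliptic function of the principal curvatures satisfying a mild condition at infinity. We consider uniformly bounded $C^2$-domains in $\R^{n+1}$ whose second fundamental forms are bounded in $L^n$ and along which $f$ converges in measure to its value on a sphere. We prove that a subsequence converges in volume and perimeter to a finite union of equal balls. The function $f$ need not be concave, homogeneous, uniformly elliptic or of divergence type, no touching ball condition is imposed, and the exponent $n$ cannot be lowered. As a special case we prove a conjecture of Santilli on higher-order mean curvatures. We also obtain Alexandrov's sphere theorem for arbitrary $W^{2,n}$-domains without uniform ellipticity.
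\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $n\ge2$. For an open set $\Omega\subseteq\R^{n+1}$ with $C^2$-boundary, $A_\Omega$ is the second fundamental form of $\partial\Omega$ and $\kappa_\Omega=(\kappa_{\Omega,1},\dots,\kappa_{\Omega,n})$ is the vector of its eigenvalues, with the sign that makes them positive on balls. The $k$-th mean curvature $H_{\Omega,k}$ is the $k$-th elementary symmetric function $\sigma_k(\kappa_\Omega)$.

Alexandrov's characterization of the sphere \cite{Ale62} is best known for the mean curvature, but ellipticity is the only structure it needs.

\medskip
\noindent{\bf Alexandrov's theorem.} {\it Let $\Omega$ be a bounded connected $C^2$-domain, and let $f$ be a smooth symmetric function whose partial derivatives are positive on the range of $\kappa_\Omega$. If $f(\kappa_\Omega)$ is constant, then $\Omega$ is a ball.}
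\medskip

\noindent Equal balls joined by thin necks can have almost constant mean curvature. The natural stability question is therefore the following.
\begin{equation*}(UP_f)\qquad
\begin{split}
&\mbox{\it If $f(\kappa_{\Omega_\ell})$ converges to a constant, is every limit}\\
&\mbox{\it of the domains $\Omega_\ell$ a finite union of equal balls?}
\end{split}
\end{equation*}

For $f=\sigma_1$ there are positive answers in many forms, often with rates; see \cite{CM17}, \cite{DM19}, \cite{JN23} and \cite{Pog24}. For $f=\sigma_k$ the problem was posed by Santilli \cite{San23}. He solved it for asymptotically $(k-1)$-mean convex sequences of finite total curvature under two further hypotheses: the perimeters converge, and the mean curvatures are bounded from above off a set of vanishing area. He conjectured that the second one is superfluous. For domains with $H_{\Omega,k}\ge0$, Gavitone, Masiello, Paoli and Poggesi \cite{GMPP25} later obtained quantitative bubbling estimates that need no bound on the total curvature. All these proofs use integral identities, which come from the divergence structure of $\sigma_k$.

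For a general $f$ such identities are missing, and one has to move planes. Ciraolo, Roncoroni and Vezzoni \cite{CRV21} made this method quantitative for concave $f$. They assume uniform interior and exterior touching balls, which bounds the curvature and excludes bubbling. Without this assumption the limits are not known to be smooth, and the equation can degenerate where the curvature is large. The moving plane method for varifolds of \cite{HHW20} concerns the mean curvature. Alexandrov's own extension \cite{Ale62} to hypersurfaces of class $C^1\cap W^{2,n}$ requires uniform ellipticity. Santilli and Valentini \cite{SV24} asked whether the $C^1$-regularity and the uniform ellipticity are necessary there, and removed them for $f=\sigma_k$.

\subsection{The main theorem}
We answer $(UP_f)$ for sequences of finite total curvature and for a very large class of functions. We write $f_i=\partial f/\partial\kappa_i$.

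\begin{definition}[Elliptic Weingarten equations]\label{def elliptic}
Let $\Gamma\subseteq\R^n$ be open and symmetric with $\Gamma+[0,\infty)^n\subseteq\Gamma$, and let $f\in C^\infty(\Gamma)$ be symmetric with $f_1,\dots,f_n>0$. We call $f=\lambda$ an \emph{elliptic Weingarten equation of radius $\rho>0$} if $\lambda=f(1/\rho,\dots,1/\rho)$ and $\{f\ge\lambda\}$ is closed in $\R^n$. We call it \emph{nondegenerate} if for every $R>0$
\begin{equation}\label{N}
\liminf_{\substack{|\kappa|\to\infty\\ f(\kappa)=\lambda}}\ \min_{0\le t\le R}\ \frac{\sum_i f_i(\kappa)(1-t\kappa_i)^2}{\sum_i f_i(\kappa)}>0 .
\end{equation}
\end{definition}

\begin{remark}\label{rmk examples}
Condition \eqref{N} is much weaker than uniform ellipticity. We check in the appendix that it holds for every uniformly elliptic $f$, for the concave functions of Caffarelli, Nirenberg and Spruck \cite{CNS85} (among them $\sigma_k^{1/k}$ on the G\aa rding cone $\Gamma_k$), for the quotients $(\sigma_k/\sigma_l)^{1/(k-l)}$, and for $\sum_i\arctan\kappa_i$.
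\end{remark}

\begin{definition}[Almost Weingarten sequences]
Let $\Omega_\ell$ be open sets with $C^2$-boundary. We say that $f(\kappa_{\Omega_\ell})\to\lambda$ \emph{in measure} if for every $\epsilon>0$
$$\lim_{\ell\to\infty}\Hn\big(\{x\in\partial\Omega_\ell:\ \kappa_{\Omega_\ell}(x)\notin\Gamma\ \text{ or }\ |f(\kappa_{\Omega_\ell}(x))-\lambda|>\epsilon\}\big)=0 .$$
As in \cite{San23}, the sequence is \emph{compactly supported} if its members lie in one ball, and it has \emph{finite total curvature} if $\sup_\ell\int_{\partial\Omega_\ell}|A_{\Omega_\ell}|^n\,d\Hn<\infty$.
\end{definition}

\begin{theorem}\label{main}
Let $f=\lambda$ be a nondegenerate elliptic Weingarten equation of radius $\rho$. Let $\Omega_\ell\subseteq\R^{n+1}$ be a compactly supported sequence of finite total curvature such that $f(\kappa_{\Omega_\ell})\to\lambda$ in measure.

Then there are $N\ge0$ disjoint open balls $B^1,\dots,B^N$ of radius $\rho$ such that, along a subsequence,
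$$\mathcal L^{n+1}\Big(\Omega_\ell\,\triangle\bigcup_{i=1}^NB^i\Big)\to0\qquad\text{and}\qquad\Hn\restrict\partial\Omega_\ell\rightharpoonup\sum_{i=1}^N\Hn\restrict\partial B^i .$$
\end{theorem}

For $f=\sigma_k$ this proves the conjecture in \cite{San23}. Moreover the convergence of the perimeters becomes a conclusion, and convergence in measure replaces convergence in $L^1$.

\begin{corollary}\label{cor Hk}
Let $1\le k\le n$ and let $\Omega_\ell$ be a compactly supported sequence of finite total curvature. Suppose that $H_{\Omega_\ell,k}\to\lambda>0$ and $(H_{\Omega_\ell,i})^-\to0$ for $i<k$, in measure. Then the conclusion of Theorem \ref{main} holds with $\lambda=\binom nk\rho^{-k}$. If these convergences hold in $L^1$ with $\lambda\le0$, then $\Hn(\partial\Omega_\ell)\to0$.
\end{corollary}

The proof also answers the question of \cite{SV24} for all nondegenerate equations. A \emph{$W^{2,n}$-domain} is an open set that is locally the subgraph of a continuous $W^{2,n}$-function. The gradient of this function may be unbounded.

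\begin{corollary}\label{cor Sobolev}
A bounded connected $W^{2,n}$-domain whose principal curvatures satisfy a nondegenerate elliptic Weingarten equation almost everywhere is a ball.
\end{corollary}

\begin{remark}
The exponent $n$ in Theorem \ref{main} is sharp. Take the convex hypersurface of revolution with $\sin^n\vartheta=r^n+\frac12$, where $r$ is the distance from the axis and $\vartheta$ is the angle between the normal and the axis. It has $\sigma_n=1$ except at two conical tips, near which $|A|\le C/r$. Rounding off the tips gives a sequence with $\sigma_n\to1$ in measure and $\int|A|^p$ bounded for every $p<n$, whose limit is not a union of balls.
\end{remark}

\begin{remark}
If $n=2$ and $0<a\le f_i\le b$ on $\R^2$, then $\frac ab|\kappa|^2\le a^{-2}(f(\kappa)-f(0))^2-2\kappa_1\kappa_2$. By the Gauss-Bonnet theorem, the total curvature is then automatically finite for connected boundaries of bounded area and genus with $f(\kappa_{\Omega_\ell})\to\lambda$ in $L^2$.
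\end{remark}

\begin{remark}
Two questions are left open: whether \eqref{N} is needed, and whether the bound on the total curvature can be dropped for general $f$ when the convergence is uniform.
\end{remark}

\subsection{Method of proof and organization of the paper}
The proof has two parts. The first describes the limit and does not use \eqref{N}. In section \ref{sec sheets} we split a hypersurface of small total curvature into sheets, and we bound their flatness by the \emph{subcritical} norm $\|A\|_{L^{2n/3}}$. This material is close to \cite{Hut90}, \cite{Sem91} and \cite{Sim93}, and we prove what we need. In section \ref{sec limit} the subcritical bound shows that concentration of $|A|^n$ on small sets cannot destroy the equation, which passes to each limit sheet in the viscosity sense. A sliding argument then makes the sheets $C^1$. It is a geometric form of the continuity of monotone $W^{1,n}$-functions \cite{Man94}. The limit is thus locally a finite stack of $C^1$-graphs, which may touch or coincide.

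The second part, in section \ref{sec planes}, is a moving plane argument for such stacks. The equation may degenerate, so neither the strong maximum principle between two solutions nor the Hopf lemma is at our disposal. As in \cite{CG01}, we reflect in all hyperplanes outside a ball at once. This amounts to maximizing the two-point function
$$\Phi(x,y)=\frac{|x|^2-|y|^2}{2|x-y|},$$
the signed distance of the bisector of $x$ and $y$ from the origin. The main point is that the maximum is attained at two antipodal points of a sphere of radius $\rho$. We replace the Hopf lemma by two perturbations of $\Phi$, one of them in the spirit of Ishii and Lions \cite{IL90}. For almost every choice of the origin the two points are smooth, by Savin's theorem \cite{Sav07}. This produces a spherical cap, and further reflections spread the cap to a whole sphere.

The results stated above are deduced in section \ref{sec proof}.

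\section{Preliminaries}

We rescale so that $\rho=1$. Then $\min_i\kappa_i\le1\le\max_i\kappa_i$ whenever $f(\kappa)=\lambda$. Open balls in $\R^{n+1}$ are denoted by $B_r(x)$, and $\omega_n$ is the volume of the unit ball of $\R^n$. In local coordinates we write $x=(x',x_{n+1})$.

\subsection{Subsolutions and supersolutions}
Let $\F$ be the set of quadratic forms on an $n$-dimensional Euclidean space whose eigenvalues lie in $\{f\ge\lambda\}$, and let $\G$ be the complement of its interior. Both sets are closed. If $A'\in\F$ and $A>A'$, then $A\notin\G$. For a $C^2$-function $\phi$ with $\nabla\phi(x)\ne0$, let $A_\phi(x)$ be the restriction of $D^2\phi(x)/|\nabla\phi(x)|$ to $\nabla\phi(x)^\perp$.

A relatively closed subset $X$ of an open set is a \emph{subsolution} if $A_\phi(x)\in\G$ whenever $\phi|X$ has a local maximum at $x$ and $\nabla\phi(x)\neq0$. A relatively closed set $Y$ is a \emph{supersolution} if $A_\phi(y)\in\F$ whenever $\phi|Y$ has a local minimum at $y$ and $\nabla\phi(y)\neq0$. For a smooth solution $\Omega$ one should think of $X=\overline\Omega$ and $Y=\R^{n+1}\setminus\Omega$.

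\begin{lemma}\label{sums}
Let $X$ be a subsolution, $Y$ a supersolution and $P$ a $C^2$-function whose restriction to $X\times Y$ has a local maximum at $(x,y)$. Suppose $p=\nabla_xP$ and $q=-\nabla_yP$ do not vanish there. Then for each $\epsilon>0$ there are $A\in\G$ on $p^\perp$ and $A'\in\F$ on $q^\perp$ with
$$|p|A(\xi)-|q|A'(\zeta)\ge D^2P(\xi,\zeta)-\epsilon(|\xi|^2+|\zeta|^2)\qquad\text{for }\xi\perp p,\ \zeta\perp q .$$
\end{lemma}

Here $D^2P(\xi,\zeta)$ is the second derivative in the direction $(\xi,\zeta)$. The lemma is the theorem on sums \cite[Theorem 3.2]{CIL92} for the zero functions on $X$ and $Y$. The term with $\epsilon$ will always be absorbed in other error terms. At smooth boundary points the inequality holds with the second fundamental forms.

\subsection{Comparison with smooth solutions}
Near a smooth solution the equation is uniformly elliptic. We use this in two ways.

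\begin{lemma}\label{strong}
Let $V\subseteq\partial B_1$ be connected and relatively open. If a supersolution $Y$ meets $V$ and misses $B_1$ near each point of $V$, then $V\subseteq Y$. If a subsolution $X$ meets $V$ and lies in $\overline B_1$ near each point of $V$, then $V\subseteq X$.
\end{lemma}

\begin{proof}
Suppose $V\not\subseteq Y$. Then there is $y\in V\cap Y$ near which $B_1$ is the subgraph of a function $u$, and a closed ball $D\subseteq\R^n$ that meets the projection of $V\cap Y$ only at $y'\in\partial D$. Let $\psi$ be Hopf's barrier for the equation linearized at $u$, positive inside $D$ and negative outside. For small $\epsilon>0$ the graph of $u+\epsilon\psi$ over a small neighbourhood of $y'$ has second fundamental form outside $\F$. It contains $y$, and its boundary lies strictly below $Y$. A vertical translate of it touches $Y$ from below at an interior point, a contradiction. The second statement is symmetric.
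\end{proof}

\begin{lemma}\label{savin}
Let $u\in C^1$ have a subsolution as closed subgraph and a supersolution as closed epigraph. Then $u$ is smooth near every point where $\nabla u$ is differentiable.
\end{lemma}

\begin{proof}
We argue as in \cite{ASS12}. Savin's theorem \cite[Theorem 1.1]{Sav07} concerns a degenerate elliptic equation $F(D^2w,\nabla w,w,x)=0$ that is solved by $0$, with $F$ of class $C^2$ and uniformly elliptic near the points $(0,0,0,x)$. It states that viscosity solutions in the unit ball with small supremum norm are $C^{2,\alpha}$ in the half ball.

Our equation is given by the smooth degenerate elliptic operator $A\mapsto\sup\{t:A-tI\in\F\}$. Let the point be $0$. The $2$-jet of $u$ at $0$ satisfies the equation, so the implicit function theorem gives a smooth local solution $u_0$ with this $2$-jet. The functions $s^{-2}(u-u_0)(s\,\cdot)$ tend to $0$ uniformly as $s\to0$, and their equations satisfy Savin's hypotheses uniformly. Hence $u$ is $C^{2,\alpha}$ near $0$, and smooth by Schauder theory.
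\end{proof}

\subsection{Lower area bounds}
Let $S$ be a $C^2$-hypersurface, properly embedded in an open set, with $\int_S|A|^n$ smaller than a dimensional constant. The Michael-Simon inequality \cite{MS73} and H\"older's inequality give
\begin{equation}\label{iso}
\Hn(E)^{(n-1)/n}\le C\,\mathrm{Per}_S(E)\qquad\text{for }E\Subset S .
\end{equation}
Hence, if $x\in S$ and $B_r(x)$ lies in the open set, the component of $S\cap B_r(x)$ through $x$ has area at least $c\,r^n$. In particular, varifold convergence of such hypersurfaces implies local Hausdorff convergence.

\section{Hypersurfaces of small total curvature}\label{sec sheets}

In this section hypersurfaces are of class $C^2$ and properly embedded in the ball under discussion, and constants depend only on $n$.

\begin{lemma}\label{planes}
If hypersurfaces $S_j\subseteq B_1$ have bounded area and $\int_{S_j}|A|^n\to0$, then a subsequence converges as varifolds to a locally finite sum of hyperplanes with integer multiplicities.
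\end{lemma}

\begin{proof}
By Allard's compactness theorem \cite{All72}, a subsequence converges to a stationary integral varifold. Let $T(x)$ be the affine tangent hyperplane. If $\phi\ge0$ is a smooth function on the space of affine hyperplanes, the first variation of $S_j$ weighted by $\phi\circ T$ is at most $C_\phi\int_{S_j}|A|\to0$. So, disintegrating the limit with respect to $T$, almost every piece is stationary and lies in a hyperplane. By the constancy theorem it is a multiple of that hyperplane. The support of the limit has locally finite area, so locally only finitely many hyperplanes occur.
\end{proof}

We fix $\theta\in(0,\frac14)$ with $2(1-2\theta)^n>\frac32$. The constant $\epsilon_0>0$ below will be decreased finitely many times.

\begin{definition}[Sheets]
A hypersurface $S\subseteq B_r(x)$ is a \emph{sheet} if $\Hn(S)\le\frac32\omega_nr^n$ and $\int_S|A|^n\le\epsilon_0$.
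\end{definition}

If the $S_j$ in Lemma \ref{planes} are sheets, at most one limit hyperplane, counted with multiplicity, meets $\overline B_{2\theta}$. Therefore, for a sheet $S$ in $B_r(x)$,
\begin{equation}\label{persist}
S\cap B_s(y)\ \text{ is a sheet whenever } y\in B_{\theta r}(x)\text{ and }s\le\theta r .
\end{equation}
This follows by compactness for $\theta^2r\le s\le\theta r$, and then by iteration.

\begin{lemma}\label{components}
If $\Sigma\subseteq B_{10r}(x_0)$ is a hypersurface with $\int_\Sigma|A|^n\le\epsilon_0$, then every component of $\Sigma\cap B_r(x_0)$ is a sheet.
\end{lemma}

\begin{proof}
Let $\Sigma(x,s)$ be the component of $\Sigma\cap B_s(x)$ through $x$. We claim that if $\Sigma(y,s)$ is a sheet for all $y\in\Sigma\cap B_{4s}(x)$, then $\Sigma(x,2s)$ has area at most $\frac32\omega_nt^n$ in every ball of radius $t\in[s,2s]$. The hypothesis holds for very small $s$ because $\Sigma$ is $C^2$. The lemma then follows by induction over $s=2^{-k}r,\dots,r/2,r$.

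To prove the claim we take $s=1$ and a sequence of counterexamples whose total curvatures tend to $0$, omitting the index. Each $S_y=\Sigma(y,1)$ subconverges in $B_{2\theta}(y)$ to a hyperplane of multiplicity one. Let $y'\in S_y$ with $|y-y'|\le\theta$. Both $S_y$ and $S_{y'}$ contain $\Sigma(y',\theta)$, which by Lemma \ref{planes} already accounts for this multiplicity. So the two hyperplanes agree, and the lower area bound gives
$$S_y\cap B_{\theta/2}(y')=S_{y'}\cap B_{\theta/2}(y').$$
Let $\Pi$ be the limit of $S_x$. Triangulate, with mesh $\theta/100$, a convex polytope of $\Pi$ lying between $B_{5/2}(x)$ and $B_3(x)$. We continue $S_x$ along edge paths: at each new vertex $z$ we choose a point $y$ of the current sheet with $|y-z|\to0$, and pass to $S_y$. By the displayed identity, $S_y\cap B_{\theta/4}(z)$ does not change when the path is moved across a triangle, so it depends only on $z$. For the same reason the pieces $S_y\cap B_{\theta/8}(z)$ agree on overlaps. In $B_2(x)$ their union is open and closed in $\Sigma$, and it converges to $\Pi$ with multiplicity one. It contains $\Sigma(x,2)$, a contradiction.
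\end{proof}

\begin{lemma}\label{poincare}
If $S$ is a sheet in $B_r(x)$ and $u\in C^1(S)$, then
$$\inf_{a\in\R}\int_{S\cap B_{\theta r}(x)}|u-a|\le Cr\int_S|\nabla u| .$$
\end{lemma}

\begin{proof}
Let $B_r(x)=B_1$. By the coarea formula it suffices to show, for $E\subseteq S$ of small relative perimeter $P$, that $E$ or its complement has area at most $CP$ in $B_\theta$. If $P$ and $\int_S|A|^n$ tend to $0$, then $E$ and $S\setminus E$ subconverge to stationary integral varifolds. By the monotonicity formula and the choice of $\theta$, their supports cannot both meet $\overline B_{2\theta}$. So we may assume that $v(t)=\Hn(E\cap B_t)$ is as small as we wish at $t=2\theta$. By \eqref{iso}, $v^{(n-1)/n}\le C(v'+P)$. If $v(\theta)^{(n-1)/n}>2CP$, integration gives $v(2\theta)\ge c$, which is false. Hence $v(\theta)\le CP$.
\end{proof}

A connected sheet with unit normal $\nu$ divides its ball into two relatively closed \emph{sides} $X$ and $Y$, with $\nu$ pointing into $Y$. For $x\in X\cap Y$ let $\beta(x,s)$ be the least $\beta\ge0$ for which there is a unit vector $N=N(x,s)$ with
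\begin{equation}\label{beta}
(y-x)\cdot N\le\beta s\ \text{ on }X\cap B_s(x),\qquad (y-x)\cdot N\ge-\beta s\ \text{ on }Y\cap B_s(x).
\end{equation}
If one of two balls of comparable radii contains the other, their vectors $N$ differ by at most a constant times the sum of their numbers $\beta$.

\begin{lemma}\label{flat}
Let $S$ be a connected sheet in $B_r(x_0)$ and $L=4\theta^{-2}$. For $x\in S\cap B_{\theta r/2}(x_0)$ and $Ls\le\theta r/2$,
$$\beta(x,s)\le CE,\qquad\text{where }E=s\Big(s^{-n}\int_{S\cap B_{Ls}(x)}|A|^{2n/3}\Big)^{3/(2n)} .$$
\end{lemma}

\begin{proof}
By H\"older's inequality $E\le C\epsilon_0^{1/n}$. Let $y\in S\cap B_s(x)$ and $t\le2s/\theta$. By \eqref{persist} and Lemma \ref{poincare}, the mean oscillation of $\nu$ on $S\cap B_t(y)$ is at most $CE(s/t)^{1/2}$. Summing over dyadic radii, we find a unit vector $N$, independent of $y$, with
$$\fint_{S\cap B_t(y)}|\nu-N|\le CE(s/t)^{1/2}.$$
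The function $h(y)=(y-x)\cdot N$ has $|\nabla h|\le|\nu-N|$ on $S$. So its mean oscillation on $S\cap B_t(y)$ is at most $CE(st)^{1/2}$ for $t\le2s$. Summing again, $|h|\le CEs$ on $S\cap B_s(x)$.

Each of the two caps of $B_s(x)$ outside this slab lies in one side of $S$. For a standard cut-off function $\eta$ on $B_s(x)$ we have $\int_X\nabla\eta\cdot N=\int_S\eta\,\nu\cdot N\ge cs^n$. This forces the lower cap to lie in $X$ and the upper cap in $Y$.
\end{proof}

\section{Limits of almost Weingarten hypersurfaces}\label{sec limit}

Condition \eqref{N} is not used in this section.

\begin{definition}[Leaves]
A \emph{leaf} is a $C^1$-hypersurface $S$ with a continuous unit normal $\nu$ such that:
\begin{enumerate}
\item locally, the closed side $Y_S$ into which $\nu$ points is a supersolution, and the other closed side $X_S$ is a subsolution;
\item $\nu$ is differentiable almost everywhere, and $x\mapsto(x,\nu(x))$ maps $\Hn$-null sets to $\Hn$-null sets.
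\end{enumerate}
\end{definition}

\begin{definition}[Layered solutions]
A \emph{layered solution} is a pair $(U,\Theta)$, where $U$ is open and $\Theta$ takes values in $\{0,1,2,\dots\}$, with the following property. Near each point $z$ there are coordinates and $k=\Theta(z)$ functions $u_1\ge\dots\ge u_k$ of class $C^1$, whose graphs pass through $z$, such that:
\begin{enumerate}
\item $\Theta$ is the sum of the characteristic functions of the graphs;
\item the $k+1$ open layers cut out by the graphs, some possibly empty, are labelled alternately \emph{solid} and \emph{void}, and $U$ is the union of the solid ones;
\item each graph, oriented from its solid layer to its void layer, is a leaf.
\end{enumerate}
We call $z$ \emph{simple} if $k=1$ and \emph{multiple} if $k\ge2$.
\end{definition}

We begin with a version of Rad\'o's lemma, by which the largest slope of a solution is found at the boundary.

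\begin{lemma}\label{rado}
Let $Q=\{|x'|\le r,\ |x_{n+1}|\le r\}$ be the union of closed sets $X\subseteq\{x_{n+1}\le r/4\}$ and $Y\subseteq\{x_{n+1}\ge-r/4\}$, which are a subsolution and a supersolution in the interior of $Q$. Suppose that
$$x_{n+1}-y_{n+1}\le a|x'-y'|$$
for all $x\in X$ and $y\in Y$ with $|x'|=r$ or $|y'|=r$. Then this holds for all $x\in X$ and $y\in Y$. Thus $X$ and $Y$ are the two sides of an $a$-Lipschitz graph.
\end{lemma}

\begin{proof}
Otherwise, for some $\tau>0$ and all small $\delta>0$,
$$P=x_{n+1}-y_{n+1}-a\sqrt{|x'-y'|^2+\tau^2}+\delta|x|^2$$
has its maximum on $X\times Y$ at interior points of $Q$. In Lemma \ref{sums} we have $|q|\ge1$ and $|p-q|\le C\delta$. We identify $q^\perp$ with $p^\perp$ by a rotation within $C\delta$ of the identity, which costs $C\delta^2|\zeta|^2$ in $D^2P$. We obtain
$$|p|A(\xi)-|q|A'(\zeta)\ge-K|\xi-\zeta|^2+\delta|\zeta|^2,$$
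with $C$ and $K$ independent of $\delta$. Taking $\zeta=0$ shows that $B=|p|A\ge-KI$. Replacing $K$ by $2K$ and minimizing in $\xi$ gives $|q|A'\le B(I+B/2K)^{-1}-\delta I$. If $\delta$ is small, then for all $b\ge-K$
$$\frac{b}{1+b/2K}-\delta=b-\frac{b^2}{2K+b}-\delta<b-C\delta|b|\le\frac{|q|}{|p|}\,b .$$
Hence $A'<A$, contradicting $A'\in\F$ and $A\in\G$.
\end{proof}

\begin{lemma}\label{leaf}
Let $S_\ell$ be connected oriented sheets in $B_r(x_0)$ along which $f\to\lambda$ in measure. In $B_{\theta r/4}(x_0)$ a subsequence converges, with multiplicity one, to a possibly empty leaf $S$. Around each point of $S$ the limit is a graph of slope at most $C\liminf\|A\|_{L^n(S_\ell)}$ over a disc of radius $cr$.
\end{lemma}

\begin{proof}
Along a subsequence the sides $X_\ell,Y_\ell$ converge locally in Hausdorff distance to $X,Y$, and $S_\ell\to S=X\cap Y$. By \eqref{persist} and the lower area bound, the limit integral varifold has multiplicity one and weight $\Hn\restrict S$ in $B_{\theta r}(x_0)$. There we may also assume $|A|^{2n/3}\Hn\restrict S_\ell\rightharpoonup g\,\Hn\restrict S$, with $\int g^{3/2}\le\liminf\int|A|^n$. Put $\alpha=g^{3/2}\Hn\restrict S$. Lemma \ref{flat} and H\"older's inequality give, for the limit sets,
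\begin{equation}\label{limit flat}
\beta(x,s)^n\le C\alpha(B_{2Ls}(x)).
\end{equation}

\emph{Step 1: $X$ is a subsolution and $Y$ is a supersolution.} The two proofs are symmetric. Suppose that $\phi|X$ has a local maximum at $z$, which we may take strict, and that $A_\phi(z)\notin\G$. Fix a small closed ball $B$ about $z$ and a much smaller ball $D$ about $0$ in $\nabla\phi(z)^\perp$. Let $Z_\ell$ be the set of points where $\phi(x)+w\cdot x$ attains its maximum on $X_\ell\cap B$, for some $w\in D$. For large $\ell$ these are points of $S_\ell$ well inside $B$, and $f\ge\lambda+c$ at them. Therefore $\Hn(Z_\ell)\to0$.

On $Z_\ell$ the vector $w$ is a Lipschitz function of $(x,\nu(x))$, and $w(Z_\ell)=D$. If $y\in Z_\ell$, then $X_\ell\cap B$ lies below a paraboloid of fixed opening that is tangent to $S_\ell$ at $y$. Comparing with \eqref{beta} for $S_\ell$, we get $|\nu(y)-N(x,2s)|\le C(\beta(x,2s)+s)$ for $x\in S_\ell$ and $y\in Z_\ell\cap B_s(x)$. So
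\begin{equation}\label{diam}
\operatorname{diam}w(Z_\ell\cap B_s(x))\le C(\beta(x,2s)+s).
\end{equation}
Let $M_\ell(x)=\sup_{s\le s_0}\beta(x,s)/s$ on $S_\ell\cap B$, with $s_0$ small. By Lemma \ref{flat} and the maximal theorem in $L^{3/2}$, the $M_\ell$ are bounded in $L^n$. Hence the sums $\sum_{k\ge0}2^{kn}\Hn(\{M_\ell>2^k\})$ are bounded. As in the decomposition lemma of \cite{FMP98}, the pigeonhole principle gives $\Lambda_\ell\ge1$ with
$$\Lambda_\ell^n\,\Hn(\{M_\ell>\Lambda_\ell\})\to0\qquad\text{and}\qquad\Lambda_\ell^n\,\Hn(Z_\ell)\to0 .$$
Choose a relatively open $G_\ell\subseteq S_\ell$ containing both sets, with $\Lambda_\ell^n\Hn(G_\ell)\to0$. For $x\in Z_\ell$ let $d(x)=\dist(x,S_\ell\setminus G_\ell)$, which tends to $0$ uniformly. Applying \eqref{diam} at a nearest point of $S_\ell\setminus G_\ell$, we see that $w(Z_\ell\cap B_{5d(x)}(x))$ has diameter at most $C\Lambda_\ell d(x)$. By Vitali's covering lemma and the lower area bound,
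$$\Hn(D)\le C\Lambda_\ell^n\,\Hn(G_\ell)\to0,$$
which is absurd.

\emph{Step 2: $S$ is of class $C^1$.} Let $0\in S$, let $s\le cr$, and assume $N(0,4s)=e_{n+1}$. Let $E>0$ be small with $E^n\ge\alpha(B_{20Ls})$. We apply the weak-type maximal inequality to the image of $\alpha\restrict B_{20Ls}$ under $x\mapsto|x'|$. It gives $\bar s\in(s/2,s)$ such that
$$\alpha(B_{2Lt}(x))\le CE^n\,t/s\qquad\text{for }x\in S\cap B_{2s}\text{ with }|x'|=\bar s,\text{ and }t\le8s .$$
By \eqref{limit flat}, $\beta(x,t)\le CE(t/s)^{1/n}$ at these points. Summing over dyadic $t$ gives $|N(x,t)-e_{n+1}|\le CE$ at all these scales. So $X$ lies below the upward cone of slope $CE$ with vertex $x$, and $Y$ lies above the downward one. The highest point of $X$ and the lowest point of $Y$ on a vertical segment of the cylinder of radius $\bar s$ belong to $S$. Hence Lemma \ref{rado} applies in this cylinder with $a=CE$. It follows that $S$ is of class $C^1$, with the stated slope bound and with
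$$\osc_{S\cap B_{s/2}(x)}\nu\le C\alpha(B_{20Ls}(x))^{1/n}.$$
By Stepanov's theorem $\nu$ is differentiable almost everywhere. If $G\subseteq S$ is relatively open, a Whitney covering shows that the image of $G$ under $x\mapsto(x,\nu(x))$ has $n$-dimensional Hausdorff content at most $C(\Hn(G)+\alpha(G))$. Since $\alpha\ll\Hn$, null sets go to null sets.
\end{proof}

\begin{theorem}\label{structure}
Let $\Omega_\ell$ have $C^2$-boundary in an open set $W$. Suppose that $\int_{W\cap\partial\Omega_\ell}(1+|A|^n)$ is bounded and that $f(\kappa_{\Omega_\ell})\to\lambda$ in measure. Then there is a layered solution $(U,\Theta)$ in $W$ such that, along a subsequence, $\Omega_\ell\to U$ in $L^1_{\rm loc}(W)$ and $\Hn\restrict\partial\Omega_\ell\rightharpoonup\Theta\,\Hn$.
\end{theorem}

\begin{proof}
We may assume that the sets $\Omega_\ell$ and the measures $\Hn\restrict\partial\Omega_\ell$ and $|A|^n\Hn\restrict\partial\Omega_\ell$ converge. Let $\mathcal P$ be the finite set of atoms of mass at least $\epsilon_0$ of the last limit. The limit of the area measures has no atoms. Indeed, testing the first variation with a cut-off of $(x-z)/|x-z|$ bounds $\int_{\partial\Omega_\ell}|x-z|^{-1}$ locally.

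\emph{Step 1: points $z\notin\mathcal P$.} By Lemma \ref{components}, for small $r$ the components of $\partial\Omega_\ell\cap B_r(z)$ are sheets, and boundedly many of them meet $B_{r/2}(z)$. By Lemma \ref{leaf} they subconverge near $z$ to leaves. We keep those that contain $z$. The sheets are disjoint, so each of these leaves lies on one side of any other, and they are ordered graphs with a common tangent hyperplane at $z$. The corresponding sheets separate the top of a small cylinder from its bottom. So their lower sides are nested, and $\Omega_\ell$ fills every second layer between them. This is the required structure.

\emph{Step 2: points of $\mathcal P$.} Let the point be $0$. Away from $\mathcal P$, the pairs consisting of a point and one of the ordered leaves through it form a $C^1$-manifold $M$, which is properly immersed. The limit total curvature in $B_{|z|/2}(z)$ tends to $0$ as $z\to0$. So by Lemmas \ref{components} and \ref{leaf}, each leaf through $z$ extends to a graph of slope $o(1)$ over a disc of radius $c|z|$. Chaining these graphs, we see that $M$, rescaled by $1/|z|$, follows its tangent hyperplane at $z$ in the $C^1$-sense along paths of bounded length that stay away from the origin.

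We claim that $z\cdot\nu/|z|\to0$ as $z\to0$ on $M$. Suppose instead that $z_j\to0$ and $|z_j\cdot\nu|\ge\delta|z_j|$. After rescaling, $M$ around $z_j$ converges to a whole hyperplane that misses the origin. So for $s=2|z_j|/\delta$ the component of $M\cap\overline B_s$ through $z_j$ is a compact disc, on whose boundary $|z\cdot\nu|\le\delta|z|$. On a hyperplane $z\cdot\nu$ is constant. Hence this property passes from $s$ to $2s$, as long as $s$ is below some $s_0(\delta)$. Thus each $z_j$ lies in a compact component of $M\cap\overline B_{s_0}$ of area at least $cs_0^n$. There are finitely many such components, and none accumulates at $0$. This contradiction proves the claim.

Consequently, in $B_{4s}\setminus B_{s/4}$ with $s$ small, $M$ is everywhere $C^1$-close to hyperplanes through $0$. They are all close to one hyperplane, because leaves do not cross. Over an annulus in it $M$ is a finite covering, which is trivial because it is ordered by height. So near $0$, $M$ is a finite ordered union of punctured discs. Let $S$ be one of them with the origin added, and let $X,Y$ be its sides. The hyperplanes at comparable scales differ by $o(1)$, so $\beta(0,s)\to0$.

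The set $X$ is a subsolution also at $0$, by an argument of \cite{CLN13}. Let $\phi|X$ have a strict local maximum at $0$ and let $0\ne w\perp\nabla\phi(0)$. Since $\beta(0,s)\to0$, the origin cannot also be a local maximum of $\phi+w\cdot x$ on $X$. So for small $w$ this function has a local maximum at a nearby point different from $0$. Letting $w\to0$ gives $A_\phi(0)\in\G$. Similarly $Y$ is a supersolution. Now Lemma \ref{rado} applies in the cylinder of radius $s$, with $a\to0$ as $s\to0$. Hence $S$ is of class $C^1$ at $0$, and it is a leaf.
\end{proof}

\section{Moving planes for layered solutions}\label{sec planes}

\begin{theorem}\label{rigidity}
Assume \eqref{N}, and let $(U,\Theta)$ be a layered solution in $\R^{n+1}$ with $U$ and $\Sigma=\{\Theta>0\}$ bounded. Then $U$ is a finite union of disjoint open unit balls, and $\Theta$ is the sum of the characteristic functions of their boundaries.
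\end{theorem}

Condition \eqref{N} enters only through the following algebraic fact.

\begin{lemma}\label{algebra}
For every $R$ there are $\sigma_0>0$ and $C$ with the following property. Let $0<\mu,\mu'\le R$, $K\ge1$, $\gamma\ge0$, $w\in\R^n$ and $0<\sigma\le\sigma_0$, with $|\log(\mu/\mu')|\le\sigma/K$. Suppose that $A\in\G$ and $A'\in\F$ satisfy
\begin{equation}\label{key}
\mu A(\xi)-\mu'A'(\zeta)\ge|\xi|^2-|\zeta|^2-K|\xi-\zeta|^2-\frac\sigma K|\zeta|^2+\gamma(w\cdot\zeta)^2
\end{equation}
for all $\xi,\zeta\in\R^n$. Then $|\mu-1|+|A-I|\le C\sqrt\sigma$ and $\gamma|w|^2\le C\sigma/K$.
\end{lemma}

\begin{proof}
Taking $\zeta=0$ shows that $B=\mu A-I\ge-KI$. For $t\in[0,1]$ put
$$B_t=B\Big(I+\frac{tB}{2K}\Big)^{-1},\qquad\mu_t=\mu^{1-t}(\mu')^t,\qquad A_t=\frac1{\mu_t}\Big(I+\frac{t\sigma}KI+B_t\Big).$$
Replacing $K$ by $2K$ in the coefficient of $|\xi-\zeta|^2$ and minimizing in $\xi$, we get
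\begin{equation}\label{A1}
A'+\frac\gamma{\mu'}\,w\otimes w\le A_1 .
\end{equation}
Thus $A_0=A\in\G$ and $A_1\in\F$. So at some $t$ the eigenvalues $a_i$ of $A_t$ satisfy $f(a)=\lambda$ and $\sum f_i(a)\dot a_i\ge0$. If $b_i$ are the eigenvalues of $B_t$, then
$$K\mu_t\dot a_i\le-\tfrac12b_i^2+\sigma+\sigma(2+|b_i|)\le-\tfrac14b_i^2+C\sigma .$$
Since $|b_i-(\mu_ta_i-1)|\le\sigma$, it follows that
$$\sum_if_i(a)(1-\mu_ta_i)^2\le C\sigma\sum_if_i(a).$$
If $\sigma_0$ is small, \eqref{N} confines $a$ to a compact subset of $\{f=\lambda\}$, on which the $f_i$ are comparable. Hence $|1-\mu_ta_i|\le C\sqrt\sigma$ for all $i$. As $\min a_i\le1\le\max a_i$, we obtain $|\mu_t-1|+|B_t|\le C\sqrt\sigma$, and the first conclusion follows.

Now \eqref{A1} gives $A'\le A+C\frac\sigma KI-\frac\gamma2w\otimes w$. The equation is uniformly elliptic near $I$, and $A\in\G$. So the right side is not in $\F$ once $\gamma|w|^2$ reaches a large multiple of $\sigma/K$.
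\end{proof}

We now fix a layered solution as in Theorem \ref{rigidity}, with $\Sigma\ne\varnothing$, and put
$$X=U\cup\Sigma,\qquad Y=\R^{n+1}\setminus U .$$
A small open ball that misses $\Sigma$ and has a point of $\Sigma$ on its boundary lies in one of the two outer layers at that point. Hence $X$ is a subsolution and $Y$ is a supersolution. We take a point $o\notin X$ as the origin. In the next two lemmas, constants may depend on $o$ and on the solution.

For $x\ne y$ we write
$$s=|x-y|,\qquad e=\frac{x-y}s,\qquad\Phi=\frac{|x|^2-|y|^2}{2s}=\frac{x+y}2\cdot e,\qquad v=x-\Phi e .$$
We denote by $\Rf$ the reflection in $e^\perp$, and by $\xi^\perp$ the projection of $\xi$ onto $e^\perp$. Then
\begin{equation}\label{pair}
y-\Phi e=\Rf v,\qquad v\cdot e=s/2,\qquad|x|^2+|y|^2=2\Phi^2+2|v|^2 .
\end{equation}
Let $r=r(o)$ be the supremum of $\Phi(x,y)$ over $x\in X$ and $y\in Y$ with $x\ne y$. It is finite, and the choice $y=o$ shows that it is positive. Only pairs with $\Phi>0$ will matter, and they form a bounded set.

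\begin{lemma}\label{local}
All multiple points lie in $B_r$. Moreover there is $c>0$ such that $|v|\ge c$ for all pairs in $X\times Y$ with $\Phi\ge r-c$.
\end{lemma}

\begin{proof}
Let $\bar r\ge r$ be the least number such that $\overline B_{\bar r}$ contains the compact set of multiple points. If the lemma fails, there is a point $z=\bar re_0\in\Sigma$, $|e_0|=1$, which is either multiple or the common limit of pairs in $X\times Y$ with $e\to e_0$. For $t>0$ we have $z+te_0\notin X$, because $\Phi(z+te_0,z)>\bar r$. If $z$ is simple, this gives $\nu(z)\cdot e_0\ge0$, while the pairs give $\nu(z)\cdot e_0\le0$. So one of the following two cases occurs. In each we define a subsolution $X_\eta$ and a supersolution $Y_\eta$ in a small closed ball $V$ about $z$, for small $\eta>0$.

\emph{Case 1: $e_0$ is tangent to the leaves at $z$.} Use coordinates centred at $z$ over the tangent hyperplane. No two consecutive leaves $u_i\ge u_{i+1}$ enclose a solid layer. Otherwise take $x=(te_0,u_i(te_0))$ with small $t>0$, which is a simple point. The points $x-t'e_0$ with $0<t'\le t$ lie in $U$, since $\Phi(x,x-t'e_0)>\bar r$. So they stay strictly between the two graphs, which is impossible for $t'=t$.

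Hence a leaf $S$ through $z$ has $X_S\subseteq X$ near $z$. A segment from $x\in X_S\setminus S$ to $y\in Y_S$ meets $S\subseteq Y$ at some $\bar y$, and $\Phi(x,y)\le\Phi(x,\bar y)\le\bar r$. We put $X_\eta=X_S-\eta\nu(z)$ and $Y_\eta=Y_S$. These sets are disjoint.

\emph{Case 2: $z$ is multiple and $e_0$ is transversal.} Regard $e_0$ as pointing upwards. The top layer is void, so the two top leaves $S_1,S_2$ enclose a solid layer. We put $X_\eta=X_{S_1}+\eta e_0$ and $Y_\eta=Y_{S_2}$; both are subgraphs. Let $(x,y)\in X_\eta\times Y_\eta$ with $e$ near $e_0$. The line through $x$ and $y$ meets $S_1$ at $\bar x$ and $S_2$ at $\bar y$, with $\bar x\cdot e\ge\bar y\cdot e$, and $\bar x$ is multiple if equality holds. Therefore
$$\Phi(x,y)\le\tfrac12(\bar x+\bar y)\cdot e+C\eta\le\bar r+C\eta .$$

We now move the origin to $-e_0$, and from here on $\Phi$ and $v$ refer to the new origin. With $r_1=\bar r+1$, in both cases pairs in $V$ with $e$ near $e_0$ satisfy
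\begin{equation}\label{margin}
\Phi\le r_1-\tfrac12|e-e_0|^2+C\eta .
\end{equation}
For a small $\tau>0$, independent of $\eta$, consider on these sets
$$\Psi=\Phi-\tau(|x|^2+|y|^2)=\Phi-2\tau\Phi^2-2\tau|v|^2 .$$
Its supremum $m$ is at least $r_1-2\tau r_1^2-o(1)$ as $\eta\to0$. To see this take $y=z$ and $x\in X_\eta$ near $z$ with $e$ near $e_0$. For almost maximizing pairs $\Phi\ge r_1-o(1)$, so $e$ is near $e_0$ because $V$ is small. Then \eqref{margin} shows that $\Phi\to r_1$, $e\to e_0$ and $v\to0$ as $\eta\to0$. In particular $x,y\to z$.

The supremum is attained with $x\neq y$. This is clear in Case 1. In Case 2, if $s\to0$ along a maximizing sequence, then replacing $x$ by $y+\frac\eta2e\in X_\eta$ increases $\Psi$ by at least $\eta/4-C\tau\eta-o(1)$, which is impossible.

We apply Lemma \ref{sums} at the maximum to $P=\frac12(|x|^2-|y|^2)-s\big(m+\tau(|x|^2+|y|^2)\big)$. We have
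$$p=(1-2\tau s)x-\Phi e,\qquad q=(1+2\tau s)y-\Phi e,\qquad p-\Rf q=-4\tau s\,v .$$
Since $s\le2|v|$, both $|p|$ and $|q|$ lie in $[|v|/2,2|v|]$. So $\big|\log(|p|/|q|)\big|\le C\tau s$, and there is an isometry $O:q^\perp\to p^\perp$ with $|O\zeta-\Rf\zeta|\le C\tau s|\zeta|$. Next,
\begin{align*}
D^2P(\xi,\zeta)={}&|\xi|^2-|\zeta|^2-2\tau s(|\xi|^2+|\zeta|^2)-\frac\Phi s|(\xi-\zeta)^\perp|^2\\
&-4\tau\big((\xi-\zeta)\cdot e\big)(x\cdot\xi+y\cdot\zeta).
\end{align*}
For $\xi\perp p$ and $\zeta\perp q$ we have $x\cdot\xi=\Phi\,\xi\cdot e/(1-2\tau s)$ and $y\cdot\zeta=\Phi\,\zeta\cdot e/(1+2\tau s)$. Hence
$$|(\xi-\zeta)^\perp|+|x\cdot\xi+y\cdot\zeta|\le C|\xi-O\zeta|+C\tau s|\zeta| .$$
Identifying the two hyperplanes by $O$, we obtain \eqref{key} with $\mu=|p|$, $\mu'=|q|$, $K=C/s$, $\sigma=C\tau$ and $\gamma=0$. If $\tau$ was chosen small, Lemma \ref{algebra} gives $|p|\ge\frac12$. But $|p|\le2|v|\to0$ as $\eta\to0$.
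\end{proof}

\begin{lemma}\label{antipodal}
There is a unit vector $e$ such that $x=(r+1)e\in X$ and $y=(r-1)e\in Y$. The point $x$ is simple with normal $e$, and $y$ lies on a leaf with normal $-e$. If these two leaves are smooth near $x$ and $y$, then the second fundamental form at $x$ is $I$.
\end{lemma}

\begin{proof}
Let $\omega$ be a common modulus of continuity for the normals of the leaves. Choose a smooth positive nondecreasing function $g$ on $(0,\infty)$ with
$$\int_0^1\frac{g(t)}t\,dt<\infty,\qquad\omega(s)=o\Big(\int_0^s\frac{g(t)}t\,dt\Big)\quad\text{as }s\to0 .$$
This is possible because $\sqrt\omega$ has a majorant that is convex in $\log s$ and tends to $0$ with $s$. Given a large $\Lambda$ and then a small $\delta>0$, put
$$\epsilon(s)=\delta\exp(\Lambda s)g(s),\qquad h(s)=\int_0^s\frac{\epsilon(t)}t\,dt .$$
Let $m\ge r$ be the supremum of $\Phi+h(s)$ over the pairs in $X\times Y$ with $\Phi>0$. By Lemma \ref{local}, almost maximizing pairs have $|v|\ge c$.

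\emph{The supremum is attained.} Otherwise a maximizing sequence converges to a pair $(z,z)$, with $e\to e_0$. Then $m=z\cdot e_0=r$ and $|z|>r$. So $z$ is simple and $\nu(z)\cdot e_0\le0$. For small $s$ there is then a unit vector $e_1$ with $|e_1-e_0|\le C\omega(s)$ and $z+se_1\in X$. Hence
$$\Phi(z+se_1,z)+h(s)\ge m-C\omega(s)+h(s)>m,$$
a contradiction.

\emph{The second variation.} We apply Lemma \ref{sums} to $P=\frac12(|x|^2-|y|^2)-\chi(s)$, where $\chi(s)=s(m-h(s))$. At the maximum
$$\chi'=\Phi-\epsilon,\qquad-\chi''=\epsilon/s+\epsilon'\ge2\gamma,\qquad\text{where }\gamma=\tfrac12\epsilon(1/s+\Lambda).$$
By \eqref{pair}, $p=v+\epsilon e$ and $\Rf q=v-\epsilon e$, so $|p|^2-|q|^2=2\epsilon s$. Let $O$ be $\Rf$ followed by the smallest rotation taking the direction of $\Rf q$ to that of $p$. For $\zeta\perp q$ we have $\Rf\zeta\cdot p=-2\epsilon\,\zeta\cdot e$, and therefore $|O\zeta-\Rf\zeta|\le C\epsilon|\zeta\cdot e|$. Here and below $C$ does not depend on $\Lambda$ or $\delta$. From
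$$\xi-\zeta=(\xi-O\zeta)+(O\zeta-\Rf\zeta)-2(\zeta\cdot e)e$$
we obtain, for small $\delta$,
\begin{align*}
D^2P(\xi,\zeta)&=|\xi|^2-|\zeta|^2-\chi''\big((\xi-\zeta)\cdot e\big)^2-\frac{\chi'}s|(\xi-\zeta)^\perp|^2\\
&\ge|\xi|^2-|\zeta|^2+2\gamma\big((\zeta\cdot e)^2-|\xi-O\zeta|^2\big)-\frac Cs\big(|\xi-O\zeta|^2+\epsilon^2(\zeta\cdot e)^2\big)\\
&\ge|\xi|^2-|\zeta|^2-\frac Cs|\xi-O\zeta|^2+\gamma(\zeta\cdot e)^2 .
\end{align*}
This gives \eqref{key} with $K=C/s$ and $\sigma=C\epsilon$, where $w$ is the projection of $e$ onto $q^\perp$. By Lemma \ref{algebra},
$$\big||p|-1\big|\le C\sqrt\epsilon\qquad\text{and}\qquad|w|^2\le C\epsilon s/\gamma\le C/\Lambda .$$
Let $\Lambda\to\infty$, with $\delta$ so small that $\epsilon$ and $h$ tend to $0$. Then $|v|\to1$ and $v$ becomes parallel to $e$. As $v\cdot e>0$, a limit pair has $v=e$ and $\Phi=r$. This is the asserted pair.

It maximizes $\Phi$, with $p=e$ and $q=-e$, which gives the statements on the normals. The point $x$ is simple by Lemma \ref{local}. If both leaves are smooth there, the computation with $h=0$ gives \eqref{key} for their second fundamental forms and every $\sigma>0$. So $A=I$.
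\end{proof}

\begin{proof}[Proof of Theorem \ref{rigidity}]
\emph{Step 1: a spherical cap.} We let the origin vary. The function $r(o)$ is a supremum of affine functions, so it is convex. By Lemma \ref{antipodal}, at each point $o\notin X$ where it is differentiable, $e(o)=-\nabla r(o)$ is a unit vector and
$$x(o)=o+(r(o)+1)e(o)\in X,\qquad y(o)=o+(r(o)-1)e(o)\in Y .$$
The point $o$ lies on the normal lines at $x(o)$ and $y(o)$.

On each leaf consider the points near which it is not smooth, and the points of $\{A=I\}$ where this set does not have density one. They form a null set by Lemma \ref{savin}. By the definition of a leaf, the normal lines through them cover a Lebesgue null set. We choose $o$ outside it. Then $\Sigma$ is smooth near $x(o)$, and $x(o)$ is a density point of $\{A=I\}$.

Hence $A-I$ vanishes to infinite order at $x(o)$. So $\Sigma$ has contact of infinite order there with the unit sphere centred at $z_0=o+r(o)e(o)$. The difference of the two graphs solves a linear elliptic equation with smooth coefficients. By strong unique continuation \cite{Aro57}, they coincide near $x(o)$.

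The gradient of a convex function is continuous on the set where it exists. So for almost all $o'$ near $o$, the point $x(o')$ lies on this piece of sphere and has normal $e(o')$. Thus $o'+r(o')e(o')=z_0$, and $r(o')=|z_0-o'|$ near $o$.

Translate $z_0$ to $0$, and let $V_\vartheta\subseteq\partial B_1$ be the open cap of angular radius $\vartheta$ about $e_0=e(o)$. We have found $\vartheta_0\in(0,\pi/4)$ such that $V_{\vartheta_0}\subseteq X$, $-V_{\vartheta_0}\subseteq Y$ and
\begin{equation}\label{reflect}
x-tw\in U\qquad\text{whenever }w\in V_{\vartheta_0},\ x\in X,\ 0<t<2\,x\cdot w .
\end{equation}

\emph{Step 2: the cap spreads.} Suppose $V_\vartheta\subseteq X$ and $-V_\vartheta\subseteq Y$, with $\vartheta_0\le\vartheta\le\pi/2$. For $w\in V_{\vartheta_0}$ let $V^w$ be the reflection in $w^\perp$ of $V_\vartheta\cap\{x\cdot w>0\}$. It is connected and contains $-w\in Y$. By \eqref{reflect}, the open chords of $B_1$ that are parallel to $w$ and end on $V^w$ lie in $U$. So Lemma \ref{strong} gives $V^w\subseteq Y$.

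In the same way, \eqref{reflect} and $-V_\vartheta\subseteq Y$ show that the open rays from $-V^w$ in the direction $w$ miss $X$. Since $w\in X\cap(-V^w)$, Lemma \ref{strong} gives $-V^w\subseteq X$.

The sets $V^w$ cover $-V_{\vartheta+\vartheta_0}$. Indeed, take a point at angle $\varphi<\vartheta+\vartheta_0$ from $-e_0$, and tilt $w$ from $e_0$ by an angle $b$, away from this point. Its mirror image is at angle $|\varphi-2b|$ from $e_0$ and at angle $|\varphi-b|$ from $w$. It suffices to take $b=\varphi/2$ if $\varphi<2\vartheta_0$, and $b$ slightly less than $\vartheta_0$ otherwise.

After finitely many steps we have $V_{\pi/2}\subseteq X$. Then \eqref{reflect} with $w=e_0$ gives $B_1\subseteq U$, and Lemma \ref{strong} gives $\partial B_1\subseteq Y$. So $B_1$ is a component of $U$.

\emph{Step 3: induction.} At each point of $\partial B_1$ the ball is an outer layer, bounded by one leaf. Deleting this leaf, we see that $(U\setminus B_1,\Theta-\mathbf 1_{\partial B_1})$ is again a layered solution. We repeat the argument as long as $\Theta\not\equiv0$. The process stops because $U$ is bounded, and when $\Theta\equiv0$ the remaining set $U$ is empty.
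\end{proof}

\section{Proof of Theorem \ref{main} and of its corollaries}\label{sec proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Omega_\ell\subseteq B_R$. By the divergence theorem on $\partial\Omega_\ell$,
$$n\Hn(\partial\Omega_\ell)\le R\int_{\partial\Omega_\ell}|H_{\Omega_\ell,1}|\le CR\,\Hn(\partial\Omega_\ell)^{1-1/n},$$
so the areas are bounded. Now apply Theorem \ref{structure} with $W=\R^{n+1}$, and then Theorem \ref{rigidity}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor Hk}]
Let $\lambda>0$. The closed set $\{\sigma_k=\lambda,\ \sigma_i\ge0\text{ for }i<k\}$ lies in the open cone $\Gamma_k$. Outside sets of arbitrarily small area the vectors $\kappa_{\Omega_\ell}$ are uniformly bounded, so they approach this set in measure. Hence Theorem \ref{main} applies to $\sigma_k^{1/k}$ on $\Gamma_k$.

If $\lambda\le0$ and the convergences hold in $L^1$, we argue as in \cite{San23} with the Minkowski identities
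$$(n-i+1)\int_{\partial\Omega_\ell}H_{\Omega_\ell,i-1}=i\int_{\partial\Omega_\ell}(x\cdot\nu)H_{\Omega_\ell,i}.$$
For $i=k$ the right side is $k\lambda(n+1)\mathcal L^{n+1}(\Omega_\ell)+o(1)$, so $H_{\Omega_\ell,k-1}\to0$ in $L^1$. Descending to $H_{\Omega_\ell,0}=1$, we find that the areas tend to $0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor Sobolev}]
Write the domain $\Omega$ locally as the subgraph of $u\in W^{2,n}$, and let $u_\ell$ be mollifications of $u$. The total curvature of the graph of $u_\ell$ is at most $\int|D^2u_\ell|^n$. The area elements converge in $L^1$ and the principal curvatures converge almost everywhere, so $f\to\lambda$ in measure. By Theorem \ref{structure}, $\Omega$ and the density of $\Hn\restrict\partial\Omega$ form a layered solution. Theorem \ref{rigidity} and the connectedness of $\Omega$ finish the proof.
\end{proof}

\appendix

\section{Nondegenerate Weingarten equations}

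We verify Remark \ref{rmk examples}. Throughout, $\kappa_1\le\dots\le\kappa_n$.

\begin{lemma}
An elliptic Weingarten equation is nondegenerate in each of the following cases:
\begin{enumerate}
\item $\max_if_i\le C\min_if_i$ on $\{f=\lambda\}$;
\item $\Gamma$ is convex, $f$ is concave, and for each $\delta>0$ the ratio $\kappa_n^2f_n/f_1$ has a positive lower bound on $\{f=\lambda,\ \kappa_1\ge\delta\}$;
\item $f=\sum_i\arctan\kappa_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the quotient in \eqref{N} tends to $0$ along a sequence with $|\kappa|\to\infty$ and $t\in[0,R]$. Recall that $\kappa_1\le1/\rho$.

(1) Here $t\kappa_i\to1$ for every $i$. The case $i=1$ bounds $t$ from below, and then $\kappa$ is bounded, a contradiction.

(2) Concavity and symmetry give $f_1\ge f_i$ for all $i$, so $t\kappa_1\to1$. Hence $t$ and $\kappa_1$ have positive lower bounds and $\kappa_n\to\infty$. The term with $i=n$ is then at least $cf_1$, a contradiction.

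(3) Let $\kappa_j$ have the least modulus. Then $f_j$ is the largest derivative, so $t\kappa_j\to1$ and $\sum_if_i\le Ct^2$. If $\kappa_j$ stays bounded, then $t\ge c$, and a curvature of largest modulus contributes at least $ct^2$ to the numerator. Otherwise $\kappa_1\to-\infty$, and $f_1(1-t\kappa_1)^2\ge t^2/2$. Both are contradictions.
\end{proof}

The functions of \cite{CNS85} satisfy $f(\delta,\dots,\delta,T)\to\infty$ as $T\to\infty$. For them the set in (2) is compact, so (2) holds. The quotients $(\sigma_k/\sigma_l)^{1/(k-l)}$, $l<k$, are concave on $\Gamma_k$, and $1/f(1/\kappa_1,\dots,1/\kappa_n)$ is concave on the positive cone. This gives $\kappa_n^2f_n\ge\kappa_1^2f_1$ there, and (2) holds again.

\end{document}
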